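\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\medskip}

\begin{document}

\title{Null Controllability of a Multilayered Structure-Fluid PDE System from the Thick Layer}
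\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a three dimensional Stokes flow which is coupled, through a thin elastic layer with mass, to a thick Lam\'e solid. Neither layer is damped. We prove that if the thin layer has bending stiffness, however small, then the whole system can be driven exactly to rest by a force which acts only in the thick layer, at a distance from the fluid. In particular, a viscous fluid in a convex cavity can be stopped from the outer surface of the wall. If the thin layer is a membrane, a force in an arbitrarily thin collar of the interface stops an immersed solid of any smooth shape together with the fluid, and the minimal time is that of the clamped solid alone. Exponential stabilization at any prescribed rate follows. The thin layer is what makes these results true: without it, the Stokes--Lam\'e system is not null controllable in any time, even by body forces acting everywhere.

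\vskip.3cm \noindent \textbf{Key terms:} Fluid-Structure Interaction, Multilayered System, Null Controllability, Carleman Estimate, Rapid Stabilization
\end{abstract}

\section{Introduction}

Fluid-structure interaction (FSI) models describe, among other things, the motion of blood in deformable vessels and heart chambers. The walls in question are composite, with a thin lining attached to thicker elastic tissue. \emph{Multilayered} FSI systems retain this feature by placing an elastic equation, with its own mass, on the interface. Since the work of Muha and \v{C}ani\'c \cite{MC}, a guiding question has been what this thin layer changes in the dynamics. Avalos, Geredeli and Muha \cite{AGM2} asked how effectively the fluid stabilizes the structure across it. For a scalar model they obtained the decay rate $t^{-2/11}$ for classical solutions.

In this paper we work with the Stokes and Lam\'e equations themselves, and we ask for the strongest form of stabilization: \emph{can a force applied to the thick layer bring all three components exactly to rest in finite time?} The answer turns out to be decided by the thin layer.

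\head{The PDE Model}

Let $\Omega\subset\mathbb{R}^3$ be a smooth bounded domain. A smooth, closed, connected surface $\Gamma\subset\Omega$ divides it into a fluid domain $\Omega_f$ and a structure domain $\Omega_s$. The unit normal $\nu$ on $\Gamma$ points into $\Omega_s$. Put $\Gamma_f=\partial\Omega\cap\partial\Omega_f$ and $\Gamma_e=\partial\Omega\cap\partial\Omega_s$. The case $\Gamma_f=\emptyset$ is that of a fluid enclosed by a wall, and $\Gamma_e=\emptyset$ is that of an immersed solid.

With $\varepsilon(\cdot)$ the symmetric gradient, $\mu>0$ and $\lambda\ge0$, set
\[
\T=2\varepsilon(u)-pI,\qquad \sigma(w)=2\mu\varepsilon(w)+\lambda(\dv w)I,\qquad
\cL=\dv\sigma=c_P^2\nabla\dv-c_S^2\curl\curl ,
\]
where $c_S=\sqrt\mu$ and $c_P=\sqrt{\lambda+2\mu}$. The fluid velocity $u$, the pressure $p$, the thin layer displacement $h$ and the thick layer displacement $w$ satisfy
\begin{align}
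&u_t-\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }\Omega_f,\qquad u|_{\Gamma_f}=0,\label{1}\\
&h_{tt}+\K h=\sigma(w)\nu-\T\nu,\quad w=h,\quad u=h_t\quad\text{on }\Gamma,\label{2}\\
&w_{tt}-\cL w=1_\omega f\quad\text{in }\Omega_s,\qquad w|_{\Gamma_e}=0.\label{3}
\end{align}
Here $\omega\subset\Omega_s$ is open and $f\in L^2((0,T)\times\omega)$ is the control. The operator $\K$ acts on $\mathbb{R}^3$-valued functions on $\Gamma$. It is any formally self-adjoint differential operator of order $2m$, $m\in\{1,2\}$, with smooth coefficients and with
\[
\langle\K h,h\rangle\ge c\|h\|_{H^m(\Gamma)}^2\qquad(c>0).
\]
In particular it is elliptic. We call the thin layer a \emph{membrane} if $m=1$, as for $\K=I-\Delta_\Gamma$. We call it a \emph{shell} if $m=2$, as for $\K=I-\Delta_\Gamma+\kappa\Delta_\Gamma^2$ with any $\kappa>0$.

Let
\[
\bV=\{\phi\in H_0^1(\Omega):\ \dv\phi=0\text{ in }\Omega_f,\ \phi|_\Gamma\in H^m(\Gamma)\},
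\]
and let $\bL$ be the closure of $\bV$ in $L^2(\Omega_f)\times L^2(\Gamma)\times L^2(\Omega_s)$. The restrictions of elements of $\bV$ to $\Omega_s$ form the space
\[
\bW=\Big\{w\in H^1(\Omega_s):\ w|_{\Gamma_e}=0,\ w|_\Gamma\in H^m(\Gamma),\ \int_\Gamma w\cdot\nu=0\Big\},
\]
with inner product $(w,\phi)_\bW=(\sigma(w),\varepsilon(\phi))_{\Omega_s}+\langle\K w,\phi\rangle$. The finite energy space and the state are
\[
\bH=\bW\times\bL,\qquad \Phi=[w,v],\qquad v=(u,h_t,w_t).
\]
The quantity $\int_\Gamma w\cdot\nu$ is conserved whatever the control, so it must vanish for any state which can be brought to rest.

\head{Notation}

We write $\|\cdot\|_G$ and $(\cdot,\cdot)_G$ for the norm and inner product of $L^2(G)$, and $\langle\cdot,\cdot\rangle$ for the pairing on $\Gamma$. The norm of a state is that of $\bH$. Scalar and vector valued spaces are denoted alike, and $H^j(\Gamma)$ is normed by $\|(I-\Delta_\Gamma)^{j/2}\cdot\|_\Gamma$. We put $d(x)=\operatorname{dist}(x,\Gamma)$ and
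\[
E[z]=\|z\|_{H^1(\Omega_s)}^2+\|z_t\|_{\Omega_s}^2 .
\]
We fix $r_0>0$ such that $\{d\le3r_0\}$ is a tubular neighborhood of $\Gamma$ contained in $\Omega$. We also fix a smooth cutoff $\chi_0$, equal to $1$ on $\{d\le r_0\}$ and to $0$ on $\{d\ge2r_0\}$. Constants $C$ never depend on the solution.

\section{Literature}

Weak solutions of a multilayered FSI problem were constructed in \cite{MC}, where a regularizing effect of the interface mass was observed. Strong stability of the linear heat-wave-wave model was proved in \cite{AGM1}, and rational decay in \cite{AGM2}. Geredeli \cite{G} proved strong stability for a Stokes-membrane-Lam\'e system, provided that a certain overdetermined eigenvalue problem has no nontrivial solution. A multilayered model with a fourth order thin layer, and with damping in both layers, is studied in \cite{BMR}.

Null controllability of a heat and a wave equation joined at an interface goes back to Zuazua \cite{Z} and to Zhang and Zuazua \cite{ZZ1,ZZ2}. These are the closest earlier results. They show that, in one space dimension, a control at the far end of the wave component brings the whole system to rest. The proofs use sidewise energy estimates or spectral expansions, both of which are one dimensional tools. Hyperbolic and parabolic equations coupled in a common domain are treated in \cite{LZ}, and wave-heat cascades in \cite{DLM,LPT}. For viscous fluids in higher dimensions, null controllability is known when the structure is a rigid body \cite{BO,IT} or is itself of parabolic type \cite{BT1,BT2}; see also \cite{BDZ}. In those works a control acts in the fluid. We know of no published null controllability theorem for a Stokes flow coupled to a three dimensional elastic solid, with or without a thin layer.

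Our proof borrows singular Carleman weights from Fursikov and Imanuvilov \cite{FI}, and the separate elliptic estimate for the pressure from Fabre and Lebeau \cite{FL}. It uses the Stokes observability estimate of Chaves-Silva and Lebeau \cite{CL}. It ends with a compactness-uniqueness argument in the manner of \cite{BLR}; an abstract version of that method for null controllability is developed in \cite{O}. As for the negative result, the single layered generator is known to have noncompact resolvent \cite{AT}, and essential spectrum is a known obstruction to control in other settings \cite{GV}.

\section{Novelty and Challenges}

By duality, we must recover the final state of a free solution from its velocity in $\omega$. The following heuristic, which is not used in the proofs, explains the role of the thin layer. A disturbance $e^{zt+i\xi\cdot y}$ of the interface obeys, roughly,
\[
(z^2+|\xi|^{2m})+z|\xi|+|\xi|=0 .
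\]
The three terms come from the thin layer, the fluid and the thick layer. Without the first term, $z$ stays bounded as $|\xi|\to\infty$. These modes relax slowly and are confined to the interface. For a membrane $|z|\sim|\xi|$, which is a borderline case. For a shell $|z|\gg|\xi|$, so that disturbances cross the thick layer almost along the normals to $\Gamma$. Three difficulties must be overcome to exploit this.

\medskip\noindent\textbf{(i) Crossing the thick layer.} A fluid mode which decays like $e^{-\gamma t}$ is attenuated in the solid by a factor as small as $e^{-\gamma d(x)/c_S}$. This loss has the same order as the decay of the mode, so it cannot be treated as an error. We compensate for it exactly, by a Carleman weight which is singular on the \emph{characteristic} surface $t+d(x)/c=0$ (Lemma \ref{front}). The divergence and the curl of $w$ are each estimated along their own front. This takes the place of the one dimensional sidewise energy estimate.

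\medskip\noindent\textbf{(ii) Controlling tangential derivatives on the interface.} The estimate in (i) leaves tangential derivatives of $h$ on its right hand side, with a singular coefficient. We show that for a shell, in our weighted norms, four tangential derivatives cost at most three time derivatives (Proposition \ref{tang}). For this we must bound the fluid velocity and pressure in a shrinking boundary layer, with no loss in the exponential weight.

\medskip\noindent\textbf{(iii) Returning to the energy space.} Steps (i) and (ii) lose many derivatives, and the semigroup is neither smoothing nor reversible. We recover the loss from the observability of the clamped solid and a compactness property of the fluid and the thin layer (Proposition \ref{gain}).

\section{Preliminaries}

We say that $\Phi=[w,v]\in D(\A)$ if $v\in\bV$ and there is $v^*\in\bL$ with
\[
(v^*,\phi)_\bL+2(\varepsilon(v),\varepsilon(\phi))_{\Omega_f}+(w,\phi)_\bW=0\qquad\text{for all }\phi\in\bV .
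\]
We then set $\A\Phi=[v|_{\Omega_s},v^*]$. With $\mathbf{B}f=[0,(0,0,1_\omega f)]$, the system (\ref{1})--(\ref{3}) reads $\Phi_t=\A\Phi+\mathbf{B}f$. The pressure is supplied by de Rham's theorem. The weak formulation gives the thin layer equation up to a constant multiple of $\nu$, and we fix the constant in $p$ so that (\ref{2}) holds exactly. Wellposedness is proved along familiar lines (compare \cite{AGM1,G}); we also need higher regularity.

\begin{theorem}\label{wp}
The operator $\A$ generates a $C_0$-semigroup of contractions on $\bH$, and $\A^{-1}$ exists and is compact. Its adjoint is $\mathbf{S}\A\mathbf{S}$, where $\mathbf{S}[w,v]=[-w,v]$. Any given Sobolev norm of the components of $\Phi$, and of the associated pressure, is bounded by $C\|\A^N\Phi\|$ if $N$ is large enough.
\end{theorem}

\pf We have $(\A\Phi,\Phi)=-2\|\varepsilon(u)\|_{\Omega_f}^2$. To solve $\A[w,v]=[w^*,v^*]$, we must take $v=w^*$ in $\Omega_s$, and in $\Omega_f$ we must take the solution $u$ of the steady Stokes problem $\dv\T=v^*|_{\Omega_f}$ with $u=w^*$ on $\Gamma$ and $u=0$ on $\Gamma_f$. The functional $(v^*,\phi)_\bL+2(\varepsilon(u),\varepsilon(\phi))_{\Omega_f}$ then depends only on $\phi|_{\Omega_s}$, and the Riesz theorem gives a unique $w$. So $\A^{-1}$ is bounded, and the Lumer--Phillips theorem applies. The operator $\mathbf{S}\A$ is symmetric and onto, hence self-adjoint.

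We show by induction that $[w,v]\in D(\A^j)$ implies
\[
w\in H^{j+1}(\Omega_s),\qquad v\in H^j(\Omega_f)\times H^{j-1/2}(\Gamma)\times H^j(\Omega_s).
\]
This is clear for $j=0$. Suppose that it holds for $\Phi$ and $\A\Phi$. Then $v|_{\Omega_s}\in H^{j+1}$ and $v|_\Gamma\in H^{j+1/2}$, so $(u,p)\in H^{j+1}\times H^j$ by Stokes regularity. Both tractions lie in $H^{j-1/2}(\Gamma)$. By (\ref{2}) and ellipticity, $h\in H^{j+2m-1/2}(\Gamma)$, and then $w\in H^{j+2}(\Omega_s)$. All these inclusions are continuous. The step $j=0$ gives compactness, since $2m-\frac12>m$. \epf

We shall use three known estimates.

\medskip\noindent\emph{Hidden regularity} (\cite{LLT}; for the Lam\'e system see \cite{RV}). Let $z$ have finite energy on a time interval $I$, with $z|_{\Gamma_e}=0$, and let $t_0\in\overline I$. Then
\begin{equation}\label{hid}
\sup_IE[z]+\int_I\|\nabla z\|_\Gamma^2\le C\Big(E[z](t_0)+\|z\|^2_{H^1(I\times\Gamma)}+\|z_{tt}-\cL z\|^2_{I\times\Omega_s}\Big),
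\end{equation}
with $C$ uniform over intervals of bounded length.

\medskip\noindent\emph{Steady Stokes regularity} \cite[Chapter IV]{Ga}. For integers $j\ge1$,
\begin{equation}\label{cat}
\|U\|_{H^{j+1}}+\|\nabla P\|_{H^{j-1}}\le C\big(\|\Delta U-\nabla P\|_{H^{j-1}}+\|\dv U\|_{H^j}+\|U\|_{H^{j+1/2}(\partial\Omega_f)}\big),
\end{equation}
where the unmarked norms are taken over $\Omega_f$.

\medskip\noindent\emph{Stokes observability} \cite{CL}. Solutions $U$ of the homogeneous evolutionary Stokes system in all of $\Omega$, with $U|_{\partial\Omega}=0$, satisfy
\begin{equation}\label{sto}
\|U(\delta)\|_\Omega^2\le Ce^{C/\delta}\int_0^\delta\|U\|_{\Omega_s}^2\,dt\qquad(\delta>0).
\end{equation}

Finally, if $u\in H^1(\Omega_f)$ is solenoidal and vanishes on $\Gamma_f$, then $\tilde u\in H_0^1(\Omega)$ denotes a solenoidal extension. We choose it so that $\tilde u|_{\Omega_s}\in H^1(\Omega_s)$ is a bounded linear function of $u|_\Gamma\in H^{1/2}(\Gamma)$; see \cite[Chapter III]{Ga}.

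\section{Main Result}

The system is \emph{null controllable in time $T$} if every initial state in $\bH$ can be steered to $\Phi(T)=0$ by some $f\in L^2((0,T)\times\omega)$. Let $T_{\rm null}(\omega)\in[0,\infty]$ be the infimum of such times. Since $\A^*=\mathbf{S}\A\mathbf{S}$, the usual duality criterion \cite[Section 11.2]{TW} takes the following form.

\begin{theorem}\label{dual}
The system (\ref{1})--(\ref{3}) is null controllable in time $T$ if and only if its solutions with $f=0$ satisfy
\begin{equation}\label{obs}
\|\Phi(T)\|\le C\|w_t\|_{(0,T)\times\omega}.
\end{equation}
\end{theorem}

We compare $T_{\rm null}(\omega)$ with the control time of the clamped solid. This is the infimum $T_s(\omega)\in[0,\infty]$ of those $T$ for which
\[
E[z](0)\le C\|z_t\|^2_{(0,T)\times\omega}\qquad\text{whenever } z_{tt}=\cL z\text{ in }\Omega_s,\quad z|_{\partial\Omega_s}=0 .
\]
A \emph{collar} is a set $\{x\in\Omega_s:d(x)<\eta\}$ with $\eta>0$. We say that $\omega$ \emph{surrounds $\Gamma$ within distance $R$} if the following two conditions hold.
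\begin{itemize}
\item The map $(y,r)\mapsto y+r\nu(y)$ is a diffeomorphism of $\Gamma\times[0,R]$ onto its image in $\mathbb{R}^3$.
\item There is $\chi\in C^\infty(\overline{\Omega}_s)$, equal to $1$ near $\Gamma$ and to $0$ near $\Gamma_e$, which is supported in the part $r<R$ of this image and has $\operatorname{supp}\nabla\chi\subset\omega$.
\end{itemize}
Such a set $\omega$ may be an arbitrarily thin neighborhood of a closed surface far from the fluid.

\begin{theorem}\label{main}
In regard to the multilayered system (\ref{1})--(\ref{3}):

(a) If the thin layer is a shell and $\omega$ surrounds $\Gamma$ within distance $R$, then
\[
T_s(\omega)\le T_{\rm null}(\omega)\le T_s(\omega)+R/c_S .
\]

(b) If the thin layer is a membrane or a shell and $\omega$ contains a collar, then $T_{\rm null}(\omega)=T_s(\omega)$.
\end{theorem}

Thus, in both cases, the coupled system is null controllable from $\omega$ exactly when the clamped solid is. The bounds on the time do not involve the coefficients of $\K$, and no overdetermined eigenvalue problem has to be excluded.

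\begin{corollary}\label{cor}
(i) Let $\Omega_f$ be convex, let $\Gamma_f=\emptyset$, and let the thin layer be a shell. Then the system is null controllable in finite time from any neighborhood of $\Gamma_e$ in $\Omega_s$. It can also be brought to rest with $f=0$, by prescribing the displacement of $\Gamma_e$.

(ii) If $\Gamma_e=\emptyset$, then the system is null controllable in finite time from any collar, for a membrane as well as for a shell.

(iii) For these control regions and every $\gamma>0$, there is a bounded feedback $f=\mathbf{F}\Phi$ such that $\|\Phi(t)\|\le C_\gamma e^{-\gamma t}\|\Phi(0)\|$.
\end{corollary}

The next theorem shows that the hypotheses on the thin layer matter. The \emph{single layered} system is obtained by replacing (\ref{2}) with
\[
\sigma(w)\nu=\T\nu,\qquad u=w_t\qquad\text{on }\Gamma .
\]
Its spaces $\bV_0,\bW_0,\bL_0$ and its generator $\A_0$ are defined as above, with the $H^m(\Gamma)$ and $L^2(\Gamma)$ requirements and terms deleted. If $\Gamma_e=\emptyset$, we remove rigid motions in the customary way, by adding $w$ to the left side of (\ref{3}) and $(w,\phi)_{\Omega_s}$ to the inner product.

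\begin{theorem}\label{neg}
(a) The single layered Stokes--Lam\'e system is not null controllable in any time, even by $L^2$ body forces acting on all of $\Omega$. Moreover, there is $\gamma_0<\infty$ such that, for every bounded feedback through such forces, the closed loop semigroup has norm at least $e^{-\gamma_0t}$ for all $t\ge 0$.

(b) Let $\Omega_f$ be the unit ball and $\Omega$ a larger concentric ball. Let $\K=\kappa(I-\Delta_\Gamma)$ with $0<\kappa<\frac14$, and let $\omega\subset\{|x|>r_1\}$ with $r_1>1$. Then $T_{\rm null}(\omega)\ge(\log r_1)/(2\kappa)$. In particular, Theorem \ref{main}(a) is false for membranes.
\end{theorem}

Our results require a smooth interface, and a shell is assumed to be of fourth order in all three components of $h$. We do not decide whether a membrane can be controlled from a distance in sufficiently large time, nor do we treat regions $\omega$ which fail to surround $\Gamma$.

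\head{Proof of Theorem \ref{main}}

For a shell, (b) follows from (a) on letting $R\to0$. So we take $m=2$ and $t_R=R/c_S$ in case (a), and $m=1$ and $t_R=0$ in case (b). The lower bound on $T_{\rm null}$ is proved at the end. For the upper bound we may assume $T_s(\omega)<\infty$. Fix $T_1>T_s(\omega)$. After a shift of time, we must prove (\ref{obs}) on the interval $(-t_R,T_1)$.

By density it suffices to consider \emph{smooth solutions}, meaning those with $f=0$ and $\Phi(-t_R)\in\bigcap_ND(\A^N)$. We fix a number $t_*\in(0,1)$ with
\[
t_*<T_1-T_s(\omega),\qquad c_Pt_*<r_0,\qquad t_*^2<r_0,
\]
which is also small enough for the Carleman estimates (\ref{carl}) and (\ref{fr}) below. Let $\zeta$ be a smooth function of time, equal to $1$ for $t\le t_*/2$ and to $0$ for $t\ge 3t_*/4$. For $0<\delta\le t_*/2$ put
\[
\D_\delta=\|\A^N\Phi(\delta)\|+\sum_{i=0}^N\|\partial_t^iw\|_{(-t_R,t_*)\times\omega},\qquad \D=\D_{t_*/2}\le\D_\delta .
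\]
Only finitely many Sobolev norms will occur, and each estimate will be applied to finitely many of the solutions $\partial_t^i\Phi=\A^i\Phi$. We take $N$ large enough for all of these uses. By Theorem \ref{wp} and contractivity, each such norm over $\delta\le t\le t_*$ is then at most $C\D_\delta$. The core of the proof is an estimate which runs backward in time.

\begin{proposition}\label{back}
There are $N$ and $\delta\in(0,t_*/2]$ such that all smooth solutions satisfy $\|\Phi(\delta/2)\|\le C\D_\delta$.
\end{proposition}

Its proof occupies Steps 1--4 and Section \ref{sfront}.

\head{Step 1: Weighted norms}

Let $\rho(t)=t^{-1}e^{-1/t^2}$. For a scalar function $\phi(t)$, and for a function $g(t,y)$ on $(0,t_*)\times\Gamma$, write
\[
[\phi]=\|\rho\phi\|_{L^2(0,t_*)},\qquad [g]_j=\big[\|g\|_{H^j(\Gamma)}\big],\qquad \h(i,j)=[\partial_t^ih]_j+\D .
\]
These quantities are finite for smooth solutions.

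Let $a\in\mathbb{R}$ and $0\le t_0<t_*$. The function $G(t)=\int_{t_0}^t\rho^2s^{-2a-6}ds$ is at most $C_a\rho^2t^{-2a-3}$. If $\phi$ is smooth and $\phi(t_*)=0$, then $\int G'\phi^2=-2\int G\phi\phi'$. The Cauchy--Schwarz inequality gives the Hardy inequality
\begin{equation}\label{hardy}
\|\rho t^{-a-3}\phi\|_{L^2(t_0,t_*)}\le C_a\|\rho t^{-a}\phi'\|_{L^2(t_0,t_*)},
\end{equation}
uniformly in $t_0$. We apply it to components of the solution multiplied by $\zeta$. Thus a factor $t^{-3}$ can be traded for one time derivative, with an error $C\D$.

\begin{lemma}\label{interp}
Let $i,J\ge0$ be integers and $0\le\theta\le1$. If $i\le\theta J$ and $j\le(1-\theta)k+\theta j_0$, then
\[
\h(i,j)\le C\,\h(0,k)^{1-\theta}\,\h(J,j_0)^\theta .
\]
In particular, $\h$ is nondecreasing in each argument, up to constants.
\end{lemma}

\pf Let $\phi$ be smooth and vanish near $t_*$. Since $|\rho'|\le Ct^{-3}\rho$, integration by parts and (\ref{hardy}) give
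\[
[\phi']^2\le[\phi]\big([\phi'']+C[t^{-3}\phi']\big)\le C[\phi][\phi''],\qquad [\phi]\le C[\phi'] .
\]
Iteration yields $[\phi^{(i)}]\le C[\phi]^{1-\theta}[\phi^{(J)}]^\theta$. Apply this to the coefficients of $\zeta h$ in an eigenbasis of $\Delta_\Gamma$, and sum by H\"older's inequality. \epf

\head{Step 2: Traces of the thick layer displacement $w$}

Since $\rho$ is increasing, the thick layer should be estimated backward from time $t_*$.

\begin{lemma}\label{thick}
For integers $j\ge0$ and for $a\in\{0,\frac12\}$,
\[
[t^{-a}\nabla w]_j\le C\big([t^{-a}h]_{j+1}+[t^{-a}h_t]_j+\D\big).
\]
\end{lemma}

\pf Put $z=\chi_0w$. The function $F=z_{tt}-\cL z$ is supported in $\{r_0\le d\le2r_0\}$. As $c_Pt_*<r_0$, finite speed of propagation from time $t_*/2$ bounds any fixed Sobolev norm of $F$ over $0\le t\le t_*$ by $C\D$.

Use the coordinates $x=y+r\nu(y)$, and let $\Pi=\nu(y)\otimes\nu(y)$. Then
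\[
\cL=\big(c_P^2\Pi+c_S^2(I-\Pi)\big)\partial_r^2+\cL',
\]
where the second order operator $\cL'$ contains at most one derivative in $r$. Take finitely many vector fields $X_l$ which span the tangent spaces of $\Gamma$, and put
\[
Z_l=\Pi X_l\Pi+(I-\Pi)X_l(I-\Pi).
\]
The operator $Z_l-X_l$ has order zero, and $Z_l$ commutes with $\Pi$ and $\partial_r$. Hence $[\cL,Z_l]=[\cL',Z_l]$ is of second order and contains at most one derivative in $r$. By induction, products $Z^\alpha$ of the $Z_l$ satisfy
\[
(\partial_t^2-\cL)Z^\alpha z=Z^\alpha F+\sum_{|\beta|\le|\alpha|}Q_{\alpha\beta}Z^\beta z,
\]
with spatial operators $Q_{\alpha\beta}$ of order at most one. Apply (\ref{hid}) on $(t,t_*)$, with $t_0=t_*$, to each $Z^\alpha z$ with $|\alpha|\le j$. Summing and using Gronwall's inequality, we obtain
\[
\int_t^{t_*}\|\nabla w\|_{H^j(\Gamma)}^2\le C\int_t^{t_*}\big(\|h\|_{H^{j+1}(\Gamma)}^2+\|h_t\|_{H^j(\Gamma)}^2\big)+C\D^2 .
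\]
Now multiply by $(t^{-2a}\rho^2)'\ge0$ and integrate over $0<t<t_*$. \epf

\head{Step 3: The fluid components $u$ and $p$}

We measure the Cauchy data of the fluid by
\[
\cC(t)=\sum_{i=1}^3\|\partial_t^ih\|_{H^2(\Gamma)}+\sum_{i=0}^1\|\partial_t^i\T\nu\|_{H^1(\Gamma)} .
\]
By (\ref{2}), Lemma \ref{thick} and (\ref{hardy}),
\begin{equation}\label{cau}
[\cC]\le C\h(3,5),\qquad[t^{-2}\cC]\le C\h(4,5).
\end{equation}
On $\Gamma$, the equation $\dv u=0$ expresses $\nu\cdot\partial_\nu u$ through tangential derivatives of $u=h_t$. The tangential and normal parts of $\T\nu$ then determine the rest of $\partial_\nu u$, and $p$. Also $\partial_\nu p=-\nu\cdot h_{tt}-\nu\cdot\curl\curl u$, and $\nu\cdot\curl$ is a tangential operator. Therefore
\begin{equation}\label{tr}
\|u\|_\Gamma+\|u_t\|_\Gamma+\|\nabla u\|_\Gamma+\|p\|_\Gamma+\|\nabla p\|_\Gamma\le C\cC .
\end{equation}

The extension $\tilde u$ solves the Stokes system in $\Omega$ with the forcing
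\[
\phi\mapsto\langle\T\nu,\phi\rangle+(\tilde u_t,\phi)_{\Omega_s}+2(\varepsilon(\tilde u),\varepsilon(\phi))_{\Omega_s}.
\]
The $H^{-1}(\Omega)$ norm of this forcing is at most $C\cC$, and so is $\|\tilde u\|_{\Omega_s}$. The same is true for $\tilde u_t$. Subtract the forced solution with zero data at time $t-\delta$, and apply (\ref{sto}) to the remainder. For $0<\delta\le t\le t_*$ this gives
\begin{equation}\label{glob}
\|u(t)\|_{\Omega_f}^2+\|u_t(t)\|_{\Omega_f}^2\le Ce^{C/\delta}\int_{t-\delta}^t\cC^2 .
\end{equation}
Close to $\Gamma$ the exponential loss can be avoided. Put
\[
\Omega_t=\{x\in\Omega_f:d(x)<t^2\},\qquad n_i(t)=\|\partial_t^iu\|_{H^1(\Omega_t)}+\|\partial_t^ip\|_{\Omega_t}.
\]

\begin{lemma}\label{layer}
For integers $i,l\ge0$ we have $[t^{-2l}n_i]\le C\,\h\big(i+4+\lceil(2l+2)/3\rceil,\,5\big)$.
\end{lemma}

\pf For $y\in\Gamma$ let $y^*=y+r_0\nu(y)$. With $\Lambda=2/r_0$, set
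\[
\varphi(x)=e^{-\Lambda(|x-y^*|-r_0)},\qquad \ell=t^{-2}(\varphi-2).
\]
A segment from $y^*$ to $x\in\overline\Omega_f$ meets $\Gamma$, so $|x-y^*|\ge r_0+d(x)$. On $\overline\Omega_f$ it follows that
\begin{equation}\label{wt}
\ell\le-t^{-2};\qquad \ell\le-\tfrac32t^{-2}\ \text{ if }d(x)\ge r_0;\qquad \ell\ge-t^{-2}-2\Lambda\ \text{ if }|x-y|\le2t^2 .
\end{equation}
Let $\iota\in\{0,1\}$, and let $U$ be smooth on $[0,t_*]\times\overline\Omega_f$ and vanish near $\Gamma_f$ and near $t=t_*$. For small $t_*$ we have, uniformly in $y$, the Carleman estimate
\begin{equation}\label{carl}
\iint e^{2\ell}\big(t^{-2}|\nabla U|^2+t^{-6}|U|^2\big)\le C\iint e^{2\ell}|\iota U_t-\Delta U|^2+C\mathcal{B},
\end{equation}
where $\mathcal{B}=\int_0^{t_*}\!\int_\Gamma e^{2\ell}t^{-6}(|U|^2+\iota|U_t|^2+|\nabla U|^2)$.

We recall the computation. With $z=e^\ell U$, we have $e^\ell(\iota U_t-\Delta U)=S_1z+S_2z$, where
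\[
S_1=-\Delta-|\nabla\ell|^2-\iota\ell_t,\qquad S_2=\iota\partial_t+2\nabla\ell\cdot\nabla+\Delta\ell .
\]
Up to errors bounded by $C\mathcal{B}+C\iint t^{-5}|z|^2$, integration by parts gives
\begin{align*}
2(S_1z,S_2z)&=4\iint\nabla^2\ell(\nabla z,\nabla z)+\nabla^2\ell(\nabla\ell,\nabla\ell)|z|^2\\
&\ge\iint4\Lambda^4\varphi^3t^{-6}|z|^2-2\Lambda^2\varphi t^{-2}|\nabla z|^2,\\
\iint\varphi t^{-2}|\nabla z|^2&=(S_1z,\varphi t^{-2}z)+\iint\Lambda^2\varphi^3t^{-6}|z|^2 .
\end{align*}
Insert the second relation into the first, and absorb $(S_1z,\varphi t^{-2}z)$ by means of $\|S_1z\|^2$. For small $t_*$ this bounds $\|S_1z\|^2+\iint t^{-6}|z|^2$, and then the gradient term. This proves (\ref{carl}).

Since $p$ is harmonic, we apply (\ref{carl}) first to $\zeta\chi_0p$ with $\iota=0$. We then apply it to $\zeta\chi_0u$ with $\iota=1$; the source $\nabla(\zeta\chi_0p)$ is controlled by the first estimate. By (\ref{tr}) and (\ref{wt}), the boundary terms are at most $C[t^{-2}\cC]^2$. The terms which contain $\zeta'$ are at most $C\D^2$. By (\ref{wt}), (\ref{cat}) and (\ref{tr}), the terms which contain derivatives of $\chi_0$ are at most
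\[
C\int_0^{t_*}e^{-3/t^2}\big(\|u_t\|_{\Omega_f}^2+\cC^2\big)dt\le C[\cC]^2 .
\]
The last inequality follows from (\ref{glob}) with $\delta=t/10$, because $2(10/9)^2<3$.

Now integrate over $y\in\Gamma$. For $x\in\Omega_t$, the set of $y$ with $|x-y|\le2t^2$ has area at least $ct^4$. The lower bound in (\ref{wt}) and the estimate (\ref{cau}) therefore give
\[
[t^2n_0]\le C\big([t^{-2}\cC]+\D\big)\le C\h(4,5).
\]
Finally, apply (\ref{hardy}) for each fixed $x$, with $t_0=\sqrt{d(x)}$. With $q=\lceil(2l+2)/3\rceil$, this gives $[t^{-2l}n_i]\le C([t^2n_{i+q}]+\D)$. The preceding estimate for $\partial_t^{i+q}\Phi$ finishes the proof. \epf

\begin{lemma}\label{stress}
For integers $j\ge1$ and $0<t<t_*$,
\[
\|\T\nu\|_{H^{j-1}(\Gamma)}\le C\sum_{2i+l\le j+1}t^{-2l}n_i+C\sum_{2i+l+j'\le j}t^{-2l}\|\partial_t^{i+1}h\|_{H^{j'+1/2}(\Gamma)},
\]
where $i,l,j'$ run over nonnegative integers.
\end{lemma}

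\pf Fix $t$. Take a smooth $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$, and let $\psi_j=\psi(2^jd/t^2)$. Put $n_{i,0}=n_i$ and
\[
n_{i,j}=\|\psi_j\partial_t^iu\|_{H^{j+1}(\Omega_f)}+\|\psi_j\partial_t^ip\|_{H^j(\Omega_f)}\qquad(j\ge1).
\]
Each derivative of $\psi_j$ costs a factor $Ct^{-2}$, and the earlier cutoffs equal $1$ on the support of $\psi_j$. Hence (\ref{cat}), applied to $(\psi_ju,\psi_jp)$, gives
\[
n_{0,j}\le C\sum_{l=0}^jt^{-2(j+1-l)}n_{0,(l-1)_+}+C\sum_{l=0}^{j-1}t^{-2(j-1-l)}n_{1,(l-1)_+}+C\|h_t\|_{H^{j+1/2}(\Gamma)} .
\]
By induction on $j$, applied to $\Phi$ and to its time derivatives, $n_{0,j}$ is bounded by the right hand side in the lemma. The trace theorem concludes the proof. \epf

\head{Step 4: The thin layer displacement $h$}

From now on let
\[
k=120,\qquad J=90\ \text{ for a shell},\qquad J=240\ \text{ for a membrane}.
\]
The point of a large $k$ is to make the fixed loss of derivatives in Lemma \ref{layer} negligible.

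\begin{proposition}\label{tang}
If $i\ge0$ is an integer, $j\ge0$ and $i/J+j/k\le1$, then $\h(i,j)\le C\h(J,0)$.
\end{proposition}

\pf By ellipticity and (\ref{2}),
\[
[h]_k\le C\big([h_{tt}]_{k-2m}+[\nabla w]_{k-2m}+[\T\nu]_{k-2m}\big).
\]
We use Lemma \ref{thick} for the second term. For the third we use Lemma \ref{stress} with $j=k-2m+1$, followed by Lemma \ref{layer} and (\ref{hardy}). Note that $2i+l\le120$ implies $i+4+\lceil(2l+2)/3\rceil\le85$. The result is
\begin{align}
\h(0,k)\le{}& C\big(\h(2,k-2m)+\h(0,k-2m+1)+\h(85,5)\big)\notag\\
&+C\sum_{2i+l+j'\le k-2m+1}\h\big(i+1+\lceil2l/3\rceil,\ j'+\tfrac12\big).\label{list}
\end{align}
Every term $\h(i_1,j_1)$ on the right satisfies
\[
j_1<k,\qquad \frac kJ\,i_1+j_1\le k .
\]
For the first three terms this is checked directly. For the terms in the sum it follows from
\begin{align*}
\tfrac43\big(i+1+\tfrac{2l+2}3\big)+j'+\tfrac12&\le(k-3)+\tfrac{49}{18}&&(m=2),\\
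\tfrac12(i+1+l)+j'+\tfrac12&\le(k-1)+1&&(m=1).
\end{align*}
Lemma \ref{interp}, with $\theta=1-j_1/k>0$, bounds each term by $C\h(0,k)^{1-\theta}\h(J,0)^\theta$. Young's inequality in (\ref{list}) now gives $\h(0,k)\le C\h(J,0)$. One more application of Lemma \ref{interp} gives the general case. \epf

\subsection{An Estimate for $h_{tt}$ Along a Characteristic Front}\label{sfront}

It remains to bound $\h(J,0)$ by the observation. We first assume the hypotheses of case (a).

Let $c\in\{c_P,c_S\}$, and use the coordinates $x=y+cr\nu(y)$, $0\le r\le R/c$. Let $\mathcal{J}(r,y)\,dy$ be the area element of the parallel surface, and let $\Delta_r$ be its Laplace--Beltrami operator. Then
\[
\mathcal{J}^{1/2}c^2\Delta\,\mathcal{J}^{-1/2}=\partial_r^2-L(r)+V,\qquad L(r)=I-c^2\mathcal{J}^{1/2}\Delta_r\mathcal{J}^{-1/2},
\]
with a smooth function $V$. The operator $L=L(r)$ is self-adjoint on $L^2(\Gamma)$, the form $\langle Lz,z\rangle$ is equivalent to $\|z\|^2_{H^1(\Gamma)}$, and
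\[
|\langle L'(r)z,z\rangle|\le C_0\langle Lz,z\rangle .
\]
In the variables $s=t+r$, $r$, $y$, the operator $\mathcal{J}^{1/2}(c^2\Delta-\partial_t^2)\mathcal{J}^{-1/2}$ becomes
\[
P=\partial_r^2+2\partial_r\partial_s-L(r)+V .
\]
On $r=0$ we have $s=t$. In the next lemma, brackets refer to traces on $r=0$.

\begin{lemma}\label{front}
If $t_*$ is small, then every smooth function $Q$ on $[0,t_*]\times[0,R/c]\times\Gamma$ which vanishes near $s=t_*$ and near $r=R/c$ satisfies
\begin{equation}\label{fr}
[Q_s]_0+[Q_r]_0\le C\big([s^{-1/2}Q]_1+\|PQ\|_{L^2}\big).
\end{equation}
\end{lemma}

\pf Put $\beta(r)=\beta_0e^{\Lambda r}$ and $\alpha(r)=1-\int_0^r\beta$. We shall choose $\Lambda$ large, then $\beta_0>0$ so small that $\beta\le1$ and $\alpha\ge\frac12$, and finally $t_*$ small. Let $M=C_0+1$ and
\begin{gather*}
\ell=-\alpha s^{-2},\qquad\tau=\ell_r=\beta s^{-2},\qquad\gamma=\ell_s=2\alpha s^{-3},\\
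g=\gamma+\tau,\qquad b=\tau^2+2\tau\gamma,\qquad\vartheta=Ms^{-3}.
\end{gather*}
The function $z=e^\ell Q$ vanishes to infinite order at $s=0$, and
\[
e^\ell PQ=Sz-2Yz+O(s^{-3})z,
\]
where
\[
Sz=z_{rr}+2z_{rs}-Lz+bz,\qquad Yz=gz_r+\tau z_s+\vartheta z .
\]
In this proof $|\cdot|$ is the norm of $L^2(\Gamma)$, and double integrals are taken in $(s,r)$. Integration by parts gives the identity
\begin{equation}\label{id}
-2\iint\langle Sz,Yz\rangle=\int_{r=0}\mathcal{G}\,ds+\iint(\mathcal{M}+\mathcal{R}),
\end{equation}
with
\begin{align*}
\mathcal{G}={}&g|z_r|^2+2\tau\langle z_r,z_s\rangle+2\tau|z_s|^2+bg|z|^2+2\vartheta\langle z,z_r\rangle-g\langle Lz,z\rangle,\\
\mathcal{M}={}&2\tau_r|z_s|^2+\big((bg)_r+(b\tau)_s-2\vartheta b\big)|z|^2+(2\vartheta-g_r-\tau_s)\langle Lz,z\rangle-g\langle L'z,z\rangle,\\
\mathcal{R}={}&(g_r-\tau_s+2g_s+2\vartheta)|z_r|^2+(2\tau_r+4\vartheta)\langle z_r,z_s\rangle+4\vartheta_s\langle z,z_r\rangle .
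\end{align*}
The coefficients in $\mathcal{M}$ satisfy
\begin{align*}
2\tau_r&=2\Lambda\beta s^{-2},\\
(bg)_r+(b\tau)_s-2\vartheta b&=\alpha\beta(8\Lambda\alpha-44\beta-8M)s^{-8}+O(s^{-7}),\\
2\vartheta-g_r-\tau_s-C_0g&\ge2s^{-3}-(\Lambda+C_0)s^{-2}.
\end{align*}
For $s\le1/\Lambda$ we have
\[
|\mathcal{R}|\le C_1\big(s^{-4}|z_r|^2+s^{-3}|z_r||z_s|+s^{-4}|z||z_r|\big).
\]
Since $g\ge s^{-3}$, we also have $|z_r|\le s^3|Yz|+\beta s|z_s|+M|z|$. For small $s$ it follows that
\[
|\mathcal{R}|\le|Yz|^2+C_2(\beta s^{-2}+1)|z_s|^2+C_2s^{-6}|z|^2 .
\]
The constants $C_1$ and $C_2$ depend only on $M$. Fix $\Lambda\ge C_2+2M+12$, and then fix $\beta_0$. For $t_*$ small there is $c_1>0$ with
\[
\mathcal{M}+\mathcal{R}+2|Yz|^2\ge c_1s^{-8}|z|^2 .
\]
Moreover $\tau|z_r+z_s|^2\ge0$, so that on $r=0$, after decreasing $c_1$ and $t_*$,
\[
\mathcal{G}\ge c_1\big(s^{-3}|z_r|^2+s^{-2}|z_s|^2+s^{-8}|z|^2\big)-Cs^{-3}\|z\|^2_{H^1(\Gamma)} .
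\]
We combine these bounds with (\ref{id}) and with $\frac12|Sz-2Yz|^2\ge-2\langle Sz,Yz\rangle+2|Yz|^2$. The error $O(s^{-6})|z|^2$ is absorbed by $c_1s^{-8}|z|^2$. Since $e^\ell\le1$, we arrive at
\[
\int_{r=0}\big(s^{-3}|z_r|^2+s^{-2}|z_s|^2+s^{-8}|z|^2\big)ds\le C\int_{r=0}s^{-3}\|z\|_{H^1(\Gamma)}^2ds+C\|PQ\|_{L^2}^2 .
\]
Finally $e^\ell Q_s=z_s-\gamma z$ and $e^\ell Q_r=z_r-\tau z$, while $e^\ell=s\rho(s)$ on $r=0$. This gives (\ref{fr}). \epf

\begin{corollary}\label{acc}
In case (a),
\[
[h_{tt}]_0\le C\big([t^{-1/2}h]_2+[t^{-1/2}h_t]_1+\D\big).
\]
\end{corollary}

\pf Let $q=\dv w$ and $c=c_P$, or let $q$ be a component of $\curl w$ and $c=c_S$. Then $q_{tt}=c^2\Delta q$. Extend $\chi q$ by zero to the whole coordinate tube. Its source
\[
F=(c^2\Delta-\partial_t^2)(\chi q)=c^2\big(2\nabla\chi\cdot\nabla q+q\Delta\chi\big)
\]
is supported in a compact subset of $\omega$. Interior elliptic regularity for $\cL w=w_{tt}$ gives $\|F\|_{(-t_R,t_*)\times\omega}\le C\D$.

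Let $Q_0(s,r,y)=\mathcal{J}^{1/2}(\chi q)(s-r,y+cr\nu(y))$ and $Q=\zeta(s)Q_0$. These are defined because $s-r\ge-R/c\ge-t_R$. We have
\[
PQ=\zeta\mathcal{J}^{1/2}F+2\zeta'\partial_rQ_0 .
\]
The last term is controlled by the space-time $H^1$ norm of $\chi q$ on $\{t_*/2\le t+r\le t_*\}$. Where $t\ge t_*/2$, this norm is at most $C\D$. Where $t<t_*/2$, we use the energy inequality for $\chi q$, backward from time $t_*/2$, on the region $\{r\ge t_*/2-t\}$. Its lateral boundary is characteristic and it stays away from $\Gamma$. So only $F$ and the data at time $t_*/2$ contribute. Thus $\|PQ\|_{L^2}\le C\D$.

Lemma \ref{front} now gives $[\nabla q]_0\le C([t^{-1/2}q]_1+\D)$. On $\Gamma$ we have
\[
h_{tt}=c_P^2\nabla\dv w-c_S^2\curl\curl w .
\]
Hence $[h_{tt}]_0\le C([t^{-1/2}\nabla w]_1+\D)$, and Lemma \ref{thick} finishes the proof. \epf

\noindent\textbf{Proof of Proposition \ref{back}: } We first show that, for some $\delta$,
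\begin{equation}\label{key}
\h(J,0)\le C\D_\delta .
\end{equation}

\emph{Case (a).} H\"older's inequality gives $[t^{-3/4}g]_j\le[g]_{4j/3}^{3/4}\,[t^{-3}g]_0^{1/4}$. Proposition \ref{tang} applies to the pairs $(88,\frac83)$ and $(89,\frac43)$. Together with (\ref{hardy}), this yields
\[
[t^{-3/4}\partial_t^{88}h]_2+[t^{-3/4}\partial_t^{89}h]_1\le C\h(90,0).
\]
Apply Corollary \ref{acc} to $\partial_t^{88}\Phi$, and split the time integrals on its right hand side at $t=\delta$. For $t<\delta$ we have $t^{-1/2}\le\delta^{1/4}t^{-3/4}$. Therefore
\[
\h(90,0)\le C\delta^{1/4}\h(90,0)+C\D_\delta,
\]
where the first constant does not depend on $\delta$. A small $\delta$ gives (\ref{key}).

\emph{Case (b).} Given $g\in H^{1/2}(\Gamma)$, choose $\phi\in H^2(\Omega_s)$ which vanishes outside the collar and satisfies $\phi|_\Gamma=0$, $\sigma(\phi)\nu=g$ and $\|\phi\|_{H^2}\le C\|g\|_{H^{1/2}}$. Green's formula for $w$ and $\phi$ shows that
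\[
\|h\|_{H^{-1/2}(\Gamma)}\le C(\|w\|_\omega+\|w_{tt}\|_\omega).
\]
Thus $\h(2J,-\frac12)\le C\D$. By Lemma \ref{interp} and Proposition \ref{tang},
\[
\h(J,0)\le C\h(0,k)^{1/2}\h(2J,-\tfrac12)^{1/2}\le C\h(J,0)^{1/2}\D^{1/2}.
\]
This is (\ref{key}) with $\delta=t_*/2$.

In both cases Proposition \ref{tang} and (\ref{cau}) now give $\h(3,5)+[\cC]\le C\D_\delta$. The weight $\rho$ is bounded below on $[\delta/4,t_*]$. At time $\delta/2$, we can therefore bound $u$ by (\ref{glob}), the pair $(h,h_t)$ by the Sobolev embedding in time, and $E[w]$ by (\ref{hid}) with $t_0=t_*$. \epf

\subsection{Recovery of the Lost Derivatives}

\begin{lemma}\label{comp}
For a solution with $f=0$ on an interval $I=(a,T')$, and for $0<\eta\le1$,
\[
\int_I\big(\|u\|_{\Omega_f}^2+\|h_t\|_\Gamma^2+\|h\|_{H^m(\Gamma)}^2\big)\le C\big(\eta\|\Phi(a)\|^2+\eta^{-5}\|\A^{-1}\Phi(a)\|^2\big).
\]
The constant is uniform over intervals of bounded length.
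\end{lemma}

\pf By density we may assume that the solution is smooth. Put $M_0=\|\Phi(a)\|$ and $M_1=\|\A^{-1}\Phi(a)\|$. Let $U,H,W$ be the fluid velocity and the two displacements of the solution $\A^{-1}\Phi$, so that $U_t=u$ and $U|_\Gamma=H_t=h$. By the energy identity, Korn's inequality and (\ref{hid}), the function
\[
\|u\|_{H^1(\Omega_f)}+\|h\|_{H^m(\Gamma)}+\|\nabla w\|_\Gamma
\]
has $L^2(I)$ norm at most $CM_0$. The same expression for $U,H,W$, which we call $G(t)$, has $L^2(I)$ norm at most $CM_1$.

For smooth solenoidal $\phi$ vanishing on $\Gamma_f$, equations (\ref{1}) and (\ref{2}) give
\begin{equation}\label{weak}
(u_t,\phi)_{\Omega_f}+\langle h_{tt},\phi\rangle+2(\varepsilon(u),\varepsilon(\phi))_{\Omega_f}+\langle\K h,\phi\rangle=\langle\sigma(w)\nu,\phi\rangle .
\end{equation}
The same identity for $\A^{-1}\Phi$ shows that $|(u,\phi)_{\Omega_f}+\langle h_t,\phi\rangle|\le CG\|\phi\|_{H^3(\Omega_f)}$. Let $\phi$ be the projection of $\tilde u$ onto the Stokes eigenfunctions of $\Omega$ with eigenvalue at most $\eta^{-2}$. Then
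\[
\|\phi\|_{H^3}\le C\eta^{-2}\|u\|_{H^1},\qquad\|u-\phi\|_{\Omega_f}+\|u-\phi\|_\Gamma\le C\eta^{1/2}\|u\|_{H^1}.
\]
It follows that
\[
\int_I\big(\|u\|_{\Omega_f}^2+\|h_t\|_\Gamma^2\big)\le C\big(\eta M_0^2+\eta^{-2}M_0M_1\big).
\]
Next take $\phi=U$ in (\ref{weak}) and integrate by parts in time. This gives
\[
\int_I\langle\K h,h\rangle\le\int_I\big(\|u\|_{\Omega_f}^2+\|h_t\|_\Gamma^2\big)+CM_0M_1 .
\]
Young's inequality concludes the proof. \epf

For $T_s(\omega)+t_*<T'\le T_1$, write $\cO_{T'}=\|w_t\|_{(-t_R,T')\times\omega}$.

\begin{proposition}\label{gain}
For $0\le a<a'\le t_*$ and every integer $n\ge1$,
\[
\|\Phi(a')\|\le C\big(\cO_{T'}+\|\A^{-n}\Phi(a)\|\big).
\]
\end{proposition}

\pf Put $X=\|h\|_{H^1((a,T')\times\Gamma)}$, so that $\|h(a)\|_{H^{1/2}(\Gamma)}\le CX$. Extend $h(a)$ to $w^\flat\in H^1(\Omega_s)$, with $w^\flat|_{\Gamma_e}=0$ and norm at most $CX$. Let $z$ solve the clamped Lam\'e system with data $(w(a)-w^\flat,w_t(a))$ at time $a$. By (\ref{hid}), $\sup E[w-z]\le CX^2$. Since $z$ is observable on $(t_*,T')$ and conserves its elastic energy, we obtain
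\[
\sup_{(a,T')}E[w]\le C(\cO_{T'}^2+X^2).
\]
The norm of $\Phi$ is nonincreasing. So Lemma \ref{comp} gives, uniformly in $a$ and $a'$,
\[
(a'-a)\|\Phi(a')\|^2\le\int_a^{a'}\|\Phi\|^2\le C\big(\cO_{T'}^2+\eta\|\Phi(a)\|^2+\eta^{-5}\|\A^{-1}\Phi(a)\|^2\big).
\]
By the moment inequality $\|\A^{-1}\Psi\|\le C\|\Psi\|^{1-1/n}\|\A^{-n}\Psi\|^{1/n}$, the last term in the parentheses is at most $\eta\|\Phi(a)\|^2+C\eta^{-6n}\|\A^{-n}\Phi(a)\|^2$. Taking $\eta$ to be a small fixed multiple of $a'-a$, we get
\[
\|\Phi(a')\|^2\le2^{-6n-2}\|\Phi(a)\|^2+C(a'-a)^{-6n-1}\big(\cO_{T'}^2+\|\A^{-n}\Phi(a)\|^2\big).
\]
Apply this to the pairs $(a_{j+1},a_j)$, where $a_j=a+2^{-j}(a'-a)$, and iterate. Since $\|\A^{-n}\Phi(a_j)\|\le\|\A^{-n}\Phi(a)\|$, the resulting series is dominated by a geometric series of ratio $\frac12$. The remainder tends to zero. \epf

\head{\textit{Completion of the Proof of Theorem \ref{main}}}

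We apply Proposition \ref{back} to the solution $\A^{-N-1}\Phi$. Let $w^{(i)}$ be the thick layer displacement of $\A^{-i}\Phi$. Then $\partial_tw^{(i)}=w^{(i-1)}$, and
\[
\|w^{(i)}(\delta)\|_{\Omega_s}\le C\|\A^{-1}\Phi(\delta)\|\qquad(0\le i\le N+1).
\]
For $i=0$ this holds because $w$ is the thick layer velocity of $\A^{-1}\Phi$. Repeated integration in time from $t=\delta$ bounds each $\|w^{(i)}\|_{(-t_R,t_*)\times\omega}$ by $C(\cO_{T'}+\|\A^{-1}\Phi(\delta)\|)$. Hence $\|\A^{-N-1}\Phi(\delta/2)\|$ has the same bound. Proposition \ref{gain} now yields
\begin{equation}\label{relax}
\|\Phi(\delta)\|\le C\big(\cO_{T'}+\|\A^{-1}\Phi(\delta)\|\big),\qquad T_s(\omega)+t_*<T'\le T_1 .
\end{equation}

We next remove the compact term. Let $\mathcal{N}_{T'}$ be the set of limits in $\bH$ of sequences $\Phi_n(\delta)$, where the $\Phi_n$ are smooth solutions whose observations $\cO_{T'}$ tend to zero. This is a closed subspace. By (\ref{relax}) and the compactness of $\A^{-1}$, it is finite dimensional. It is nonincreasing in $T'$, so it equals a fixed space $\mathcal{N}$ for all $T'$ in some interval $[T_2,T_3]$ with $T_2<T_3\le T_1$. A shift of time shows that $e^{t\A}\mathcal{N}_{T_3}\subset\mathcal{N}_{T_2}$ for $0\le t\le T_3-T_2$. Thus $\mathcal{N}$ is invariant under the semigroup.

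Suppose that $\mathcal{N}\ne\{0\}$. Then its complexification contains an eigenvector of $\A$, with an eigenvalue $z_0\ne0$, whose thick layer velocity $z_0w$ vanishes on $\omega$. Solutions of $\cL w=z_0^2w$ are analytic, so $w=0$ in $\Omega_s$. Then $h=0$, and (\ref{2}) gives $u=\T\nu=0$ on $\Gamma$. By (\ref{glob}), $u=0$, which is a contradiction. Hence $\mathcal{N}_{T_1}=\{0\}$.

If the estimate $\|\Phi(\delta)\|\le C\cO_{T_1}$ were false, there would be smooth solutions with $\|\Phi_n(\delta)\|=1$ and observations tending to zero. Along a subsequence $\A^{-1}\Phi_n(\delta)$ converges. By (\ref{relax}), applied to differences, $\Phi_n(\delta)$ then converges to a unit vector in $\mathcal{N}_{T_1}$, which is impossible. Therefore
\[
\|\Phi(T_1)\|\le\|\Phi(\delta)\|\le C\cO_{T_1}.
\]
By Theorem \ref{dual}, the system is null controllable in time $T_1+t_R$. This proves the upper bounds.

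For the lower bound, assume (\ref{obs}) for some $T$. Let $z$ be a solution of the clamped Lam\'e system, and let $\Phi$ be the solution with initial state $\Phi_0=[z(0),(0,0,z_t(0))]$. By (\ref{hid}) and Lemma \ref{comp},
\[
\sup_{(0,T)}E[w-z]\le C\big(\eta\|\Phi_0\|^2+\eta^{-5}\|\A^{-1}\Phi_0\|^2\big).
\]
The quantities $E[z](T)$, $E[z](0)$ and $\|\Phi_0\|^2$ are comparable. So (\ref{obs}), with a small $\eta$, gives
\[
E[z](0)\le C\big(\|z_t\|^2_{(0,T)\times\omega}+\|\A^{-1}\Phi_0\|^2\big).
\]
The last term is compact in the data of $z$, and no Lam\'e eigenfunction vanishes on $\omega$. The argument just given, applied to the clamped Lam\'e group, removes this term on any longer time interval. Thus $T_s(\omega)\le T$, and Theorem \ref{main} is proved. \epf

\head{Proof of Corollary \ref{cor}}

We use the classical multiplier criterion: $T_s(\omega)<\infty$ if, for some $x_0$, the set $\omega$ contains a neighborhood in $\Omega_s$ of the closure of
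\[
\{x\in\partial\Omega_s:(x-x_0)\cdot n>0\},
\]
where $n$ is the outward normal. Indeed, the clamped Lam\'e system is observable from this part of the boundary in large time \cite[Chapter IV]{L}. One passes to a neighborhood as in \cite[Chapter VII]{L}. The hidden regularity estimate for a cutoff of $z$ bounds the boundary term by the local energy. The multiplier $z$ bounds the local gradient by $z_t$ and $z$ on $\omega$, and compactness-uniqueness removes $z$.

In (ii), a collar is a neighborhood of all of $\partial\Omega_s$, and Theorem \ref{main}(b) applies. In (i), take $x_0\in\Omega_f$, so that $(x-x_0)\cdot n\le0$ on $\Gamma$. By convexity, the normal coordinates are valid for every $R$. A neighborhood of $\Gamma_e$ therefore surrounds $\Gamma$, and Theorem \ref{main}(a) applies.

For the boundary control, extend the wall so that it fills the rest of a ball containing $\overline\Omega$, and extend the initial data by zero. Control the enlarged system from a neighborhood of the outer sphere which is disjoint from $\overline\Omega$. The restriction of this solution to $\Omega$ has $f=0$ and comes to rest. The required displacement is its trace $w|_{\Gamma_e}\in C([0,T];H^{1/2}(\Gamma_e))$.

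For (iii), the pair $(\A+\gamma I,\mathbf{B})$ is null controllable together with $(\A,\mathbf{B})$. A null controllable pair with bounded control operator is exponentially stabilizable by a bounded feedback \cite[Part IV, Chapter 3]{Za}. \epf

\head{Proof of Theorem \ref{neg}}

(a) As in Theorem \ref{wp}, $\A_0$ generates a contraction semigroup and $\A_0^*=\mathbf{S}\A_0\mathbf{S}$. For $w\in\bW_0$, let $\mathcal{E}w\in\bV_0$ be its extension to $\Omega_f$ by the homogeneous steady Stokes system. Define a bounded, nonnegative, self-adjoint operator $G$ on $\bW_0$ by
\[
(Gw,\phi)_{\bW_0}=2(\varepsilon(\mathcal{E}w),\varepsilon(\mathcal{E}\phi))_{\Omega_f}.
\]
By the definition of the generator,
\[
\A_0[-Gw,\mathcal{E}w]=[w,0].
\]
Korn's inequality gives $\|w\|_{H^{1/2}(\Gamma)}^2\le C\big((Gw,w)_{\bW_0}+\|\mathcal{E}w\|_\Omega^2\big)$. The map $\mathcal{E}$ is compact into $L^2(\Omega)$, whereas the trace map from $\bW_0$ to $H^{1/2}(\Gamma)$ is not compact. Hence $G$ is not compact, and its essential spectrum contains a point $1/\gamma_0>0$.

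Take unit vectors $w_n\rightharpoonup0$ with $Gw_n-w_n/\gamma_0\to0$, and put $\Psi_n=\gamma_0[-Gw_n,\mathcal{E}w_n]$. The velocity components of $\Psi_n$ tend to zero in $L^2(\Omega)$. Consequently
\[
\|\Psi_n\|\to1,\qquad(\A_0+\gamma_0)\Psi_n\to0 .
\]
It follows that $e^{t\A_0}\Psi_n-e^{-\gamma_0t}\Psi_n\to0$, uniformly on bounded time intervals. So (\ref{obs}) fails for every $T$, even if the velocity is observed on all of $\Omega$.

Let $\mathbf{B}_0$ be the control operator for body forces on $\Omega$, and let $\mathbf{F}$ be bounded. Since $\mathbf{B}_0^*\mathbf{S}\Psi_n\to0$, we have $((\A_0+\mathbf{B}_0\mathbf{F})^*+\gamma_0)\mathbf{S}\Psi_n\to0$. This gives the lower bound for the closed loop semigroup.

\medskip
(b) Write $r=|x|$, and let $r_e$ be the radius of $\Omega$. Let $Y_n$ be a spherical harmonic of degree $n\ge1$, and put $X_n=x\times\nabla(Y_n(x/r))$, normalized in $L^2(\Gamma)$. The components of $X_n$ are spherical harmonics of degree $n$. For any radial function $a$, the field $aX_n$ is solenoidal, and
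\[
\Delta(aX_n)=(D_na)X_n,\quad D_na=a''+\frac2ra'-\frac{n(n+1)}{r^2}a,\qquad 2\varepsilon(aX_n)\nu=(a'-a)X_n\ \text{ on }\Gamma .
\]
With $\gamma=\theta n$ and $0\le\theta\le2\kappa$, we look for a solution
\[
w=e^{-\gamma t}a(r)X_n,\qquad u=-\gamma e^{-\gamma t}b(r)X_n,\qquad p=0,\qquad a(1)=b(1)=1 .
\]
We need $\mu D_na=\gamma^2a$ with $a(r_e)=0$, and $D_nb=-\gamma b$ with $b$ regular at the origin. The thin layer equation becomes
\begin{equation}\label{disp}
\gamma^2+\kappa\big(1+n(n+1)\big)-\mu\big(a'(1)-1\big)-\gamma\big(b'(1)-1\big)=0 .
\end{equation}
The maximum principle gives $0\le a\le r^{-n-1}$. Dirichlet's principle, with a test function of width $1/n$, gives $0\le-a'(1)\le Cn$. The function $r^{-n}b$ is a multiple of
\[
\sum_{j\ge0}\frac{(-\gamma r^2/4)^j}{j!\,(n+\frac32)(n+\frac52)\cdots(n+j+\frac12)} .
\]
As $n\to\infty$, this series tends to $e^{-\theta r^2/4}$ in $C^1[0,1]$, uniformly in $\theta$. So $b$ is well defined for large $n$, and $b'(1)=n+O(1)$.

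The left side of (\ref{disp}) is therefore a continuous function of $\theta$ which equals $n^2(\theta^2-\theta+\kappa)+O(n)$. For large $n$ it is positive at $\theta=0$ and negative at $\theta=2\kappa$, so it has a zero in between. The corresponding solution satisfies
\[
\|\Phi(T)\|\ge\sqrt\kappa\,e^{-2\kappa nT},\qquad\|w_t\|_{(0,T)\times\omega}\le C_T\,n\,r_1^{-n}.
\]
Letting $n\to\infty$ in (\ref{obs}) forces $2\kappa T\ge\log r_1$. Finally, if $\omega$ is a neighborhood of the outer sphere, then the upper bound in Theorem \ref{main}(a) is finite and independent of $\kappa$. It is therefore violated when $\kappa$ is small. \epf

\begin{thebibliography}{99}

\bibitem{AGM1} G. Avalos, P. G. Geredeli and B. Muha, Wellposedness, spectral analysis and asymptotic stability of a multilayered heat-wave-wave system, arXiv:1910.08596.

\bibitem{AGM2} G. Avalos, P. G. Geredeli and B. Muha, Rational decay of a multilayered structure-fluid PDE system, arXiv:2201.04320.

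\bibitem{AT} G. Avalos and R. Triggiani, The coupled PDE system arising in fluid/structure interaction, Part I: explicit semigroup generator and its spectral properties, \emph{Contemp. Math.} 440 (2007).

\bibitem{BDZ} M. Badra, J. Dard\'e and E. Zongo, Controllability of a fluid-structure interaction system governed by the heat and damped beam equations, arXiv:2506.16880.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{BO} M. Boulakia and A. Osses, Local null controllability of a two-dimensional fluid-structure interaction problem, \emph{ESAIM Control Optim. Calc. Var.} 14 (2008), 1--42.

\bibitem{BMR} F. Brandt, C. M\^{\i}ndril\u{a} and A. Roy, Strong time-periodic solutions for a multilayered fluid-structure interaction system with nonlinear coupling, arXiv:2507.07918.

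\bibitem{BT1} R. Buffe and T. Takahashi, Controllability of a Stokes system with a diffusive boundary condition, \emph{ESAIM Control Optim. Calc. Var.} 28 (2022), Paper 63.

\bibitem{BT2} R. Buffe and T. Takahashi, Controllability of a fluid-structure interaction system coupling the Navier--Stokes system and a damped beam equation, \emph{C. R. Math.} 361 (2023).

\bibitem{CL} F. W. Chaves-Silva and G. Lebeau, Spectral inequality and optimal cost of controllability for the Stokes system, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 1137--1162.

\bibitem{DLM} L. Davron, P. Lissy and S. Marx, Control and stabilization of cascade coupled systems: application to a 1-d heat and wave coupled system, arXiv:2603.09829.

\bibitem{FL} C. Fabre and G. Lebeau, Prolongement unique des solutions de l'\'equation de Stokes, \emph{Comm. Partial Differential Equations} 21 (1996), 573--596.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

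\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{G} P. G. Geredeli, Spectral analysis and asymptotic decay of the solutions to multilayered structure-Stokes fluid interaction PDE system, arXiv:2405.13612.

\bibitem{GV} G. Geymonat and V. Valente, A noncontrollability result for systems of mixed order, \emph{SIAM J. Control Optim.} 39 (2000), 661--672.

\bibitem{IT} O. Imanuvilov and T. Takahashi, Exact controllability of a fluid-rigid body system, \emph{J. Math. Pures Appl.} 87 (2007), 408--437.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Nonhomogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986), 149--192.

\bibitem{LZ} G. Lebeau and E. Zuazua, Null-controllability of a system of linear thermoelasticity, \emph{Arch. Rational Mech. Anal.} 141 (1998), 297--329.

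\bibitem{LPT} H. Lhachemi, C. Prieur and E. Tr\'elat, Controllability of wave-heat and heat-wave cascades, arXiv:2601.18212.

\bibitem{L} J.-L. Lions, \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, 1988.

\bibitem{MC} B. Muha and S. \v{C}ani\'c, Existence of a solution to a fluid-multi-layered-structure interaction problem, \emph{J. Differential Equations} 256 (2014), 658--706.

\bibitem{O} G. Olive, Compactness-uniqueness method for null controllability, arXiv:2611.14790.

\bibitem{RV} J.-P. Raymond and M. Vanninathan, A fluid-structure model coupling the Navier--Stokes equations and the Lam\'e system, \emph{J. Math. Pures Appl.} 102 (2014), 546--596.

\bibitem{TW} M. Tucsnak and G. Weiss, \emph{Observation and Control for Operator Semigroups}, Birkh\"auser, 2009.

\bibitem{Za} J. Zabczyk, \emph{Mathematical Control Theory: An Introduction}, Birkh\"auser, 1992.

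\bibitem{ZZ1} X. Zhang and E. Zuazua, Control, observation and polynomial decay for a coupled heat-wave system, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 823--828.

\bibitem{ZZ2} X. Zhang and E. Zuazua, Polynomial decay and control of a 1-d hyperbolic-parabolic coupled system, \emph{J. Differential Equations} 204 (2004), 380--438.

\bibitem{Z} E. Zuazua, Null control of a 1-d model of mixed hyperbolic-parabolic type, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 198--210.

\end{thebibliography}

\end{document}
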